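\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FM}{\mathbf{M}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\FL}{\mathbf{L}}
\newcommand{\FI}{\mathbf{I}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}

\begin{document}

\title{\bf A Short Proof of the Optimal Time Decay of the
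Vlasov-Poisson-Boltzmann System in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duan and Strain found the rates at which small perturbations of a
Maxwellian decay under the one-species Vlasov-Poisson-Boltzmann system
for hard spheres in $\R^3$. We give a short proof of their theorem
which needs no decay theory for the linearized system. The rates
$t^{-1/4}$ for general data and $t^{-3/4}$ for neutral data follow by
Fourier splitting from the energy inequality that comes with the
solution. The high-order energy is equivalent to the dissipation rate,
so it decays faster on average, and two further energy estimates make
this bound pointwise in time. The argument has no $\epsilon$-loss in
the exponent and requires no weighted norm of the data to be small.
\end{abstract}

\tableofcontents

\section{Introduction}

A dilute gas of charged hard spheres in a uniform background of unit
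density is described by the Vlasov-Poisson-Boltzmann (VPB) system
\begin{gather}
 \pa_t f+\xi\cdot\na_x f+\na_x\Phi\cdot\na_\xi f=Q(f,f),\label{VPB1}\\
 \Delta_x\Phi=\int_{\R^3}f\,d\xi-1,\qquad
 f(0,x,\xi)=f_0(x,\xi).\label{VPB2}
\end{gather}
Here $f(t,x,\xi)\geq0$ is the density of particles at $x\in\R^3$ with
velocity $\xi\in\R^3$, and
\begin{gather*}
 Q(f,g)=\int_{\R^3\times S^2}|(\xi-\xi_*)\cdot\om|
 \{f(\xi')g(\xi_*')-f(\xi)g(\xi_*)\}\,d\om\,d\xi_*,\\
 \xi'=\xi-[(\xi-\xi_*)\cdot\om]\om,\qquad
 \xi_*'=\xi_*+[(\xi-\xi_*)\cdot\om]\om.
\end{gather*}
The Maxwellian $\FM=(2\pi)^{-3/2}e^{-|\xi|^2/2}$, with $\Phi=0$, is an
equilibrium. Duan and Yang \cite{DY} constructed global solutions near
it; their theorem is stated in the appendix. Our purpose is to give a
simple proof of the following result, which contains the main theorem
of Duan and Strain \cite[Theorem 1.1]{DS}. The norms are defined at the
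end of this section.

\begin{theorem}\label{thm}
Let $N\geq4$ and $w(\xi)=(1+|\xi|^2)^{1/2}$. Suppose that
$f_0=\FM+\sqrt{\FM}u_0\geq0$ and that $\|u_0\|_{H^N\cap Z_1}$ is
sufficiently small. Then the solution of \eqref{VPB1}--\eqref{VPB2}
given by Proposition \ref{prop.exi} satisfies
\begin{equation}\label{thm.1}
 \left\|\frac{f(t)-\FM}{\sqrt{\FM}}\right\|_{H^N}
 \leq C\|u_0\|_{H^N\cap Z_1}(1+t)^{-\frac14}.
\end{equation}

\noindent Case 1. If also $\int_{\R^3}(f_0-\FM)\,d\xi=0$ for every $x$,
then
\begin{equation}\label{thm.2}
 \left\|\frac{f(t)-\FM}{\sqrt{\FM}}\right\|_{H^N}
 \leq C\|u_0\|_{H^N\cap Z_1}(1+t)^{-\frac34}.
\end{equation}

\noindent Case 2. If $u_0\in H^N_w$, with or without the condition of
Case 1, then
\begin{multline}\label{thm.3}
 \left\|\frac{f(t)-\sum_{j=0}^4\langle e_j,f(t)\rangle e_j\FM}
 {\sqrt{\FM}}\right\|_{H^N_w}+\|\langle e_0,f(t)-\FM\rangle\|_{H^N_x}\\
 +\sum_{j=1}^4\|\na_x\langle e_j,f(t)\rangle\|_{H^{N-1}_x}
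 \leq C\|u_0\|_{H^N_w\cap Z_1}(1+t)^{-\frac34},
\end{multline}
where $e_0=1$, $e_j=\xi_j$ for $1\leq j\leq3$, and
$e_4=(|\xi|^2-3)/\sqrt6$.
\end{theorem}

\begin{remark}
In \cite{DS}, $u_0$ is also assumed small in $L^2_w$, and in Case 2
small in $H^N_w$; the exponent in \eqref{thm.3} is there
$-\frac34+\epsilon$. The exponent $-\frac34$ for the density and the
microscopic part was later reached by Li, Yang and Zhong \cite{LYZ}.
We therefore claim the proof as new, and not the rates.
\end{remark}

\begin{remark}
Like \cite{DS}, we start from the existence theorem of \cite{DY}, which
defines the solution and provides an energy inequality but no rate.
Unlike \cite{DS}, we use none of the a priori estimates from its proof.
The only other results quoted are classical properties of the
linearized collision operator.
\end{remark}

The proofs of these rates that we know first establish decay for the
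linearized system and then apply Duhamel's formula together with
weighted energy estimates. The linear theory rests on Fourier analysis
of a system of moment equations in \cite{DS}, and on a description of
the spectrum in \cite{LYZ}. The earlier energy argument of Yang and
Zhao \cite{YZ} avoids the linear theory but gives slower rates. Guo and
Wang \cite{GW} developed an energy method with negative Sobolev norms
that gives optimal rates, although not at the $L^1$ endpoint. Wang
\cite{Wang} applied it to the two-species VPB system and left aside the
one-species system, whose dissipation does not control the electric
field in $L^2$. Energy estimates in the style of \cite{GW} appear in
recent work on the one-species Vlasov-Maxwell-Boltzmann system
\cite{LXZ}.

Our proof rests on two observations about the energy $\CE$ and the
dissipation rate $\CD$. First, the energy inequality already damps
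every frequency $k\neq0$. It is thus enough to bound the \emph{growth}
of the low Fourier modes, and the basic energy identity does this.
Estimates \eqref{thm.1} and \eqref{thm.2} follow together in Section
\ref{sec.E}. Second, the square of the left side of \eqref{thm.3} is
equivalent to $\CD$. Since $\int_{t/2}^t\CD\leq C\CE(t/2)$, estimate
\eqref{thm.3} holds on average as soon as \eqref{thm.1} is known. It
remains to exclude peaks in time. We show that the norm of the spatial
derivatives is almost nonincreasing, and that it controls the rest of
$\CD$. For the latter we subtract from the solution only the
low-frequency macroscopic part, so that one weighted estimate covers
all derivatives at once.

The tools themselves are known. Fourier splitting is due to Schonbek
\cite{Sch}, and we follow the way it is applied to the Navier-Stokes
equations there and by Wiegner \cite{Wie}. The identity
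\eqref{mode.id} is the one behind \cite[Lemma 3.2]{DS}. Deducing decay
of derivatives from monotonicity and integrated dissipation is a
familiar parabolic device; see \cite{GNPZ}, and \cite{Ni} for a related
argument for a kinetic-fluid model. The functional in Lemma
\ref{lem.J}, needed only for Case 2, is a coordinate-free form of
Kawashima's compensating function \cite{Ka} and of the free energy
functionals of \cite{DY,DS}, in the spirit of \cite{Vi}.

Section \ref{sec.MM} restates the theorem in terms of $\CE$ and $\CD$.
Sections \ref{sec.E} and \ref{sec.D} prove the decay of these two
quantities. The appendix contains the existence theorem and the
estimates on the collision operator.

\medskip
\noindent{\bf Notations.} The letters $C$ and $\la$ stand for positive
constants that depend only on $N$ and may change from line to line;
$A\sim B$ means $\la A\leq B\leq CA$. The inner product and norm are
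written $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ in $L^2_\xi$, and
$(\cdot,\cdot)$ and $\|\cdot\|$ in $L^2_{x,\xi}$ or $L^2_x$. For
$\ga=(\al,\be)$ we put $\pa^\ga=\pa_x^\al\pa_\xi^\be$ and
\begin{equation*}
 \|h\|_{H^N_w}^2=\sum_{|\ga|\leq N}\|w^{1/2}\pa^\ga h\|^2 .
\end{equation*}
The spaces $H^N$ and $L^2_w$ are defined likewise, and
$Z_1=L^2_\xi(L^1_x)$. The norm of an intersection is the sum of the
norms. Finally, $\widehat h(k)=\int e^{-ix\cdot k}h(x)\,dx$.

\section{Macro-micro decomposition}\label{sec.MM}

Write
\begin{equation*}
 f=\FM+\sqrt{\FM}u,\qquad \rho=\langle u,\sqrt{\FM}\rangle,\qquad
 E=\na_x\Phi=\na_x\Delta_x^{-1}\rho,\qquad T=\xi\cdot\na_x .
\end{equation*}
Then \eqref{VPB1} becomes
\begin{gather}
 \pa_tu+Tu-E\cdot\xi\sqrt{\FM}=\FL u+G,\label{eq.u}\\
 G=\Ga(u,u)-E\cdot\na_\xi u+\tfrac12(E\cdot\xi)u,\label{def.G}
\end{gather}
where $\Ga(g,h)=\FM^{-1/2}Q(\sqrt{\FM}g,\sqrt{\FM}h)$ and
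$\FL u=\Ga(\sqrt{\FM},u)+\Ga(u,\sqrt{\FM})$.

We recall the classical properties of $\FL$; see \cite{CIP,Guo}. It is
self-adjoint, and $\FL=-\nu+K$ with $K$ compact on $L^2_\xi$. The
function $\nu$ is a multiple of $|\cdot|*\FM$, so $\nu\sim w$ and its
derivatives of positive order are bounded. The functions
$e_j\sqrt{\FM}$, $0\leq j\leq4$, form an orthonormal basis of
$\ker\FL$. Let $\FP_0$ be the orthogonal projection onto
$e_0\sqrt{\FM}$, let $\FP_1$ be that onto the span of the other four,
and set $\FP=\FP_0+\FP_1$ and $\FP_2=\FI-\FP$. Then
\begin{equation}\label{coer}
 -\langle\FL h,h\rangle\geq\la|w^{1/2}\FP_2h|_2^2 .
\end{equation}
We shall often use that velocity weights and velocity derivatives are
bounded operators on the finite-dimensional range of $\FP$. Note also
that $\FP_0G=0$, because collisions conserve mass and
$\sqrt{\FM}(\na_\xi u-\frac12\xi u)=\na_\xi(\sqrt{\FM}u)$.

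Define
\begin{align*}
 \CE(t)&=\|u\|_{H^N}^2+\|E\|^2,\\
 \CD(t)&=\|\FP_2u\|_{H^N_w}^2+\|\rho\|_{H^N_x}^2
 +\|\na_x\FP_1u\|_{L^2_\xi(H^{N-1}_x)}^2,\\
 \CH(t)&=\sum_{1\leq|\al|\leq N}
 \big(\|\pa_x^\al u\|^2+\|\pa_x^\al E\|^2\big).
\end{align*}
Since $\|\na_x\pa_x^\al E\|=\|\pa_x^\al\rho\|$, we have
$\CH\leq C\min\{\CE,\CD\}$. The energy of a single Fourier mode is
\begin{equation*}
 q(t,k)=|\widehat u(t,k)|_2^2+|\widehat E(t,k)|^2,\qquad
 \widehat E=-ik|k|^{-2}\widehat\rho .
\end{equation*}
Throughout the paper we set
\begin{equation*}
 \de=\|u_0\|_{H^N\cap Z_1},\qquad
 \si=\begin{cases}3/2&\text{if }\rho(0,\cdot)\equiv0,\\
 1/2&\text{otherwise.}\end{cases}
\end{equation*}
As $|\widehat{\rho}(0,k)|\leq|\widehat{u}_0(k)|_2\leq\|u_0\|_{Z_1}$,
\begin{equation}\label{data}
 \int_{|k|\leq r}q(0,k)\,dk\leq C\de^2r^{2\si},\qquad0<r\leq1 .
\end{equation}
In particular $\CE(0)\leq C\de^2$. For small $\de$, Proposition
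\ref{prop.exi} therefore applies and gives
\begin{equation}\label{EI}
 \CE(t)+\int_s^t\CD(\tau)\,d\tau\leq C\CE(s)\leq C\de^2,
 \qquad0\leq s\leq t .
\end{equation}

\begin{proposition}\label{prop.main}
If $\de$ is sufficiently small, then
\begin{equation}\label{main.E}
 \CE(t)\leq C\de^2(1+t)^{-\si}.
\end{equation}
If in addition $u_0\in H^N_w$, then
\begin{equation}\label{main.D}
 \CD(t)\leq C\|u_0\|_{H^N_w\cap Z_1}^2(1+t)^{-\si-1}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
The hypothesis of Case 1 says that $\rho(0,\cdot)\equiv0$, so
\eqref{main.E} gives \eqref{thm.1} and \eqref{thm.2}. Moreover
$\langle e_0,f-\FM\rangle=\rho$,
$\langle e_j,f\rangle=\langle e_j\sqrt{\FM},u\rangle$ for $j\geq1$, and
$f-\sum_{j}\langle e_j,f\rangle e_j\FM=\sqrt{\FM}\FP_2u$. The left side
of \eqref{thm.3} is thus equivalent to $\CD^{1/2}$, and \eqref{main.D}
applies.
\end{proof}

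\section{Time decay of energy}\label{sec.E}

We first bound the growth of each Fourier mode.

\begin{lemma}\label{lem.mode}
Let $\Theta(t)=\CE(0)+\int_0^t\CE(s)\,ds$. For almost every $k$ and all
$t\geq0$,
\begin{equation*}
 q(t,k)\leq2q(0,k)+C\Theta(t)^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Let $b=\langle u,\xi\sqrt{\FM}\rangle$. From $\FP_0G=0$ we get
$\pa_t\widehat\rho=-ik\cdot\widehat b$, and hence
$-\mathrm{Re}\,(\widehat E\cdot\overline{\widehat b}\,)
=\frac12\pa_t|\widehat E|^2$. Pairing the Fourier transform of
\eqref{eq.u} with $\widehat u$ now gives
\begin{equation}\label{mode.id}
 \tfrac12\pa_tq-\langle\FL\widehat u,\widehat u\rangle
 =\mathrm{Re}\,\langle\widehat G,\widehat u\rangle .
\end{equation}
Put $g(t)=\int|w^{-1/2}G|_2\,dx$. The right side of \eqref{mode.id} is
at most $g\,(|w^{1/2}\FP_2\widehat u|_2+C\sqrt q\,)$. By \eqref{coer},
\begin{equation}\label{mode.ode}
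 \pa_tq\leq Cg^2+Cg\sqrt q .
\end{equation}
Estimate \eqref{est.Ga} with $\mu=1$ yields
\begin{equation*}
 g\leq C\big(\|w^{1/2}u\|+\|\na_\xi u\|\big)\big(\|u\|+\|E\|\big)
 \leq C(\CE+\CD)^{1/2}\CE^{1/2}.
\end{equation*}
By \eqref{EI}, then, $\int_0^tg\leq C\Theta(t)$ and
$\int_0^tg^2\leq C\CE(0)\Theta(t)\leq C\Theta(t)^2$. Integrating
\eqref{mode.ode}, we see that $q_*=\sup_{s\leq t}q(s,k)$ satisfies
$q_*\leq q(0,k)+C\Theta(t)^2+C\Theta(t)\sqrt{q_*}$. The lemma follows
from Young's inequality.
\end{proof}

\begin{proof}[Proof of \eqref{main.E}]
Let $0<r\leq1$. We have $\CE\leq C\CD+C\int q\,dk$ and
$\int_{|k|>r}q\,dk\leq Cr^{-2}\CH\leq Cr^{-2}\CD$. Together with Lemma
\ref{lem.mode} and \eqref{data}, this gives
\begin{equation*}
 \CE(s)\leq Cr^{-2}\CD(s)+C\de^2r^{2\si}+Cr^3\Theta(s)^2 .
\end{equation*}
Average over $s\in[t/2,t]$ and use \eqref{EI} on both sides:
\begin{equation}\label{split}
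 \CE(t)\leq\frac{C}{tr^2}\,\CE(t/2)+C\de^2r^{2\si}+Cr^3\Theta(t)^2 .
\end{equation}
Set $X(t)=\sup_{s\leq t}(1+s)^\si\CE(s)$. For both values of $\si$,
\begin{equation*}
 \Theta(t)^2\leq CX(t)^2(1+t)^{\frac32-\si}.
\end{equation*}
Given $A\geq1$, we choose $r^2=A/t$ in \eqref{split} when $t\geq A$,
and use $\CE\leq C\de^2$ when $t\leq A$. In either case
\begin{equation*}
 (1+t)^\si\CE(t)\leq\frac CA\,X(t)+C_A\big(\de^2+X(t)^2\big).
\end{equation*}
Fixing $A$ large, we obtain a constant $C_1$ with
\begin{equation*}
 X(t)\leq C_1\big(\de^2+X(t)^2\big),\qquad X(0)\leq C_1\de^2 .
\end{equation*}
By \eqref{EI} we also have $X(n+1)\leq C_2X(n)$. Suppose that
$4C_1^2C_2\de^2\leq1$. If $X(n)\leq2C_1\de^2$, then
$C_1X(n+1)\leq\frac12$, and so $X(n+1)\leq2C_1\de^2$. Induction on $n$
proves \eqref{main.E}.
\end{proof}

\section{Time decay of high-order energy}\label{sec.D}

\subsection{The nonlinear term}

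Let $S$ be the Fourier multiplier in $x$ with symbol
$\mathbf 1_{\{|k|\leq1\}}$, and split
\begin{equation*}
 u=m+v,\qquad m=S\FP u,\qquad v=\FP_2u+(1-S)\FP u .
\end{equation*}
The $H^N_w$ norm of $(1-S)\FP u$ is at most $C\CH^{1/2}$. Hence
\begin{equation}\label{D.equiv}
 \CD\sim\CH+\|v\|_{H^N_w}^2 .
\end{equation}
To keep all quantities finite we work with the truncated weight
$\mu=\min\{w,R\}$, $R\geq1$, and put
\begin{equation*}
 \CD_\mu=\CH+\sum_{|\ga|\leq N}\|(\mu w)^{1/2}\pa^\ga v\|^2 .
\end{equation*}
Constants never depend on $R$. Note that
$\la\CD\leq\CD_\mu\leq CR\CD$, and that $\mu=1$ when $R=1$.

The only term in $\pa^\ga G$, $|\ga|\leq N$, with $N+1$ derivatives on
$u$ is a transport term. We set it aside by defining
\begin{equation*}
 G_\ga=\pa^\ga G\quad(|\ga|<N),\qquad
 G_\ga=\pa^\ga G+E\cdot\na_\xi\pa^\ga u\quad(|\ga|=N),
\end{equation*}
and we write $G_\al$ for $G_{(\al,0)}$.

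\begin{lemma}\label{lem.G}
For $|\ga|\leq N$,
\begin{equation*}
 \|(\mu/w)^{1/2}G_\ga\|^2\leq
 C\min\{\CE,(\CE\CD)^{1/2}\}\,\CD_\mu .
\end{equation*}
\end{lemma}

\begin{proof}
By Leibniz's rule and \eqref{est.Ga}, at each point $x$,
\begin{equation*}
 |(\mu/w)^{1/2}G_\ga|_2\leq C\sum|(\mu w)^{1/2}\pa^{\ga_1}u|_2\,
 \big(|\pa^{\ga_2}u|_2+|\pa^{\ga_2}E|\big),
\end{equation*}
the sum being over $|\ga_1|,|\ga_2|\leq N$ with
$|\ga_1|+|\ga_2|\leq N+1$. Split each factor into a rough part, coming
from $v$ or $(1-S)E$, and a smooth part, coming from $m$ or $SE$. The
rough parts obey
\begin{equation*}
 \|v\|_{H^N}^2+\|(1-S)E\|_{H^N_x}^2\leq C\CD_0,\qquad
 \CD_0:=\min\{\CE,\CD\}.
\end{equation*}
A smooth part $\psi$, whatever its derivatives and velocity weight,
obeys $\|\psi\|^2\leq C\CE$ and
$\|\na_x\psi\|^2+\|\na_x^2\psi\|^2\leq C\CH$. By Sobolev's inequalities,
\begin{equation}\label{smooth}
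 \|\psi\|_{L^6_x(L^2_\xi)}+\|\psi\|_{L^\infty_x(L^2_\xi)}
 \leq C\CH^{1/2},\qquad
 \|\psi\|_{L^3_x(L^2_\xi)}\leq C(\CE\CH)^{1/4}.
\end{equation}

We estimate each product in $L^2_x$. If both factors are rough, one has
order at most $N-2$, because $N\geq4$; we put it in $L^\infty_x$ using
$H^2_x\subset L^\infty_x$. If exactly one factor is smooth, we put that
one in $L^\infty_x$. These products are at most
$C(\CD_\mu\CD_0)^{1/2}$. If both are smooth, H\"older's inequality in
$L^6_x\times L^3_x$ gives $C\CH^{1/2}(\CE\CH)^{1/4}$. Since
$\CH\leq\CD_\mu$, $\CH\leq C\CD_0$ and $\CD_0\leq\CE$, every product is
at most $C\CD_\mu^{1/2}(\CE\CD_0)^{1/4}$, which is the claim.
\end{proof}

The differential inequalities below are meant in time-integrated form.
They are valid at the regularity given by \eqref{EI}. Indeed, each
derivative $z$ of $u$ or $v$ of order at most $N$ has $w^{1/2}z$ and
$w^{-1/2}(\pa_t+T+E\cdot\na_\xi)z$ in $L^2_{\rm loc}(dt;L^2)$. The
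vector field $(\xi,E)$ is Lipschitz and divergence free, and the
multiplier $\mu$ is bounded and Lipschitz, so the usual Friedrichs
mollification applies.

\subsection{Energy estimates}

We first show that $\CH$ is almost nonincreasing. To absorb the
macroscopic part of $G$ we need a cross term.

\begin{lemma}\label{lem.J}
Let $1\leq|\al|\leq N-1$, $h=\pa_x^\al u$ and $h_j=\FP_jh$. For a small
constant $\kappa>0$, the functional
\begin{equation*}
 J_\al=(h_2,Th_1)+\kappa(h_1,Th_0)
\end{equation*}
satisfies $|J_\al|\leq C\CH$ and
\begin{equation*}
 \frac{d}{dt}J_\al+\la\|\na_x\FP h\|^2\leq
 C\big(\|h_2\|^2+\|\na_xh_2\|^2+\|w^{-1/2}G_\al\|^2\big).
\end{equation*}
\end{lemma}

\begin{proof}
The bound on $|J_\al|$ is clear. Next we claim that
\begin{equation}\label{korn}
 \|\FP_2Th_1\|\geq\la\|\na_xh_1\| .
\end{equation}
By Plancherel's theorem and compactness, it is enough to check that if
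$\om\in S^2$, $(b,c)\in\mathbb{C}^3\times\mathbb{C}$ and
$(\om\cdot\xi)\{b\cdot\xi+c(|\xi|^2-3)\}\sqrt{\FM}\in\ker\FL$, then
$(b,c)=0$. The cubic term forces $c=0$. Then $(\om\cdot\xi)(b\cdot\xi)$
is a multiple of $|\xi|^2$ that vanishes on a plane, so $b=0$.

Put $\phi=\pa_x^\al E\cdot\xi\sqrt{\FM}$ and
$\ell=-Th_2+\FL h_2+G_\al$. Both $Th_0$ and $\phi$ lie in the range of
$\FP_1$, and $\FP_0\ell=0$. The three projections of \eqref{eq.u}
therefore read
\begin{gather*}
 \pa_th_0=-\FP_0Th_1,\qquad
 \pa_th_1=-Th_0+\phi+\FP_1(\ell-Th_1),\\
 \pa_th_2=\FP_2(\ell-Th_1).
\end{gather*}
Write
\begin{gather*}
 n_0=(\|h_0\|^2+\|\na_xh_0\|^2)^{1/2},\qquad n_1=\|\na_xh_1\|,\\
 n_2=\|h_2\|+\|\na_xh_2\|+\|w^{-1/2}G_\al\| .
\end{gather*}
Then $\|w^{-1}\ell\|\leq Cn_2$ and $\|Th_0\|=\|\na_xh_0\|$. The Poisson
equation gives $(\phi,Th_0)=-\|h_0\|^2$ and $\|T\phi\|\leq C\|h_0\|$.
Each pairing below has a factor that is a polynomial in $\xi$ times
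$\sqrt{\FM}$, so velocity weights do no harm. As $T$ is skew,
\begin{align*}
 \frac{d}{dt}(h_1,Th_0)&=-n_0^2+(\ell-Th_1,Th_0)+\|\FP_0Th_1\|^2\\
 &\leq-\tfrac12n_0^2+C(n_1^2+n_2^2),\\
 \frac{d}{dt}(h_2,Th_1)&=(\ell-Th_1,\FP_2Th_1)+(h_2,T\phi)
 -(Th_2,\pa_th_1-\phi)\\
 &\leq-\la n_1^2+Cn_2(n_0+n_1+n_2),
\end{align*}
where the last step uses \eqref{korn}. Choosing $\kappa$ small and
applying Young's inequality gives
$\frac{d}{dt}J_\al+\la(n_0^2+n_1^2)\leq Cn_2^2$.
\end{proof}

\begin{lemma}\label{lem.H}
For $0\leq s\leq t$,
\begin{equation*}
 \CH(t)\leq C\CH(s)+C\int_s^t\CE^{1/2}\CD^{3/2}\,d\tau .
\end{equation*}
\end{lemma}

\begin{proof}
Set $\CG^2=\sum_{|\al|\leq N}\|w^{-1/2}G_\al\|^2$ and
\begin{equation*}
 d_1^2=\sum_{1\leq|\al|\leq N}\|w^{1/2}\FP_2\pa_x^\al u\|^2,\qquad
 d_2^2=\sum_{2\leq|\al|\leq N}\|\FP\pa_x^\al u\|^2 .
\end{equation*}
The identity \eqref{mode.id}, written for $\pa_x^\al u$ in physical
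variables, and \eqref{coer} give
\begin{equation*}
 \frac12\frac{d}{dt}\CH+\la d_1^2\leq
 \sum_{1\leq|\al|\leq N}(G_\al,\pa_x^\al u)\leq C\CG\,(d_1+d_2).
\end{equation*}
Here we used $(E\cdot\na_\xi\pa_x^\al u,\pa_x^\al u)=0$ for $|\al|=N$,
and $(G_\al,\pa_x^\al u)=-(G,\pa_x^{2\al}u)$ for $|\al|=1$. By Lemma
\ref{lem.J}, $J=\sum_{1\leq|\al|\leq N-1}J_\al$ satisfies
\begin{equation*}
 \frac{d}{dt}J+\la d_2^2\leq C(d_1^2+\CG^2).
\end{equation*}
For small $\kappa'>0$ we thus have $\CH+\kappa'J\sim\CH$ and
$\frac{d}{dt}(\CH+\kappa'J)\leq C\CG^2$. Lemma \ref{lem.G} with $\mu=1$
gives $\CG^2\leq C\CE^{1/2}\CD^{3/2}$.
\end{proof}

The next lemma says that $\CH$ controls the whole of $\CD$.

\begin{lemma}\label{lem.W}
If $u_0\in H^N_w$, then
\begin{equation*}
 \CD(t)\leq Ce^{-\la t}\|u_0\|_{H^N_w}^2+C\CH(t)
 +C\int_0^te^{-\la(t-s)}\CH(s)\,ds .
\end{equation*}
\end{lemma}

\begin{proof}
Applying $\FI-S\FP$ to \eqref{eq.u} gives
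\begin{equation}\label{eq.v}
 \pa_tv+Tv=\FL v+F+G,
\end{equation}
where $F=S\FP Tu-Tm+(1-S)E\cdot\xi\sqrt{\FM}-S\FP G$. By Lemma
\ref{lem.G},
\begin{equation*}
 \|F\|_{H^N}^2\leq C\CH+C\|w^{-1/2}G\|^2\leq C\CH+C\CE\CD_\mu .
\end{equation*}
Pair \eqref{eq.v} with $v$. Using \eqref{coer}, Lemma \ref{lem.G} and
$\|\FP v\|^2\leq\CH$, we obtain
\begin{equation}\label{v.0}
 \frac{d}{dt}\|v\|^2+\la\|v\|^2\leq C\CH+C\CE^{1/2}\CD_\mu .
\end{equation}

For $|\ga|\leq N$, differentiating \eqref{eq.v} gives
\begin{equation}\label{eq.dv}
 (\pa_t+T+\nu)\pa^\ga v=I_\ga+\pa^\ga F+\pa^\ga G,\qquad
 I_\ga=\pa^\ga Kv-[\pa^\ga,T+\nu]v .
\end{equation}
The commutator is a sum, with bounded coefficients, of derivatives of
$v$ of order at most $N$ in all and at most $N-1$ in $\xi$. For
$i+j\leq N$, $j<N$ and $\eta>0$, Young's inequality gives
$|k|^i|\zeta|^j\leq\eta|\zeta|^N+C_\eta(1+|k|)^N$. We apply this with
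Plancherel's theorem in $(x,\xi)$, and use \eqref{est.K} for $K$. For
every $\eta>0$, it follows that
\begin{equation*}
 \|I_\ga\|\leq\eta\|v\|_{H^N}+C_\eta\|v\|_{L^2_\xi(H^N_x)}
 \leq\eta\CD_\mu^{1/2}+C_\eta\big(\|v\|+\CH^{1/2}\big).
\end{equation*}
Next,
\begin{equation*}
 (\pa^\ga G,\mu\pa^\ga v)\leq C\CE^{1/2}\CD_\mu .
\end{equation*}
For the part $G_\ga$ this is Lemma \ref{lem.G}. When $|\ga|=N$ there is
also the term
\begin{equation*}
 -(E\cdot\na_\xi\pa^\ga u,\mu\pa^\ga v)
 =\tfrac12\big((E\cdot\na_\xi\mu)\pa^\ga v,\pa^\ga v\big)
 -(E\cdot\na_\xi\pa^\ga m,\mu\pa^\ga v),
\end{equation*}
which has the same bound by $|\na_\xi\mu|\leq1$,
$\|E\|_{L^2_x\cap L^\infty_x}\leq C\CE^{1/2}$ and \eqref{smooth}.

Now pair \eqref{eq.dv} with $\mu\pa^\ga v$, sum over $\ga$, and recall
that $\nu\sim w$ and $\|\mu\pa^\ga v\|^2\leq\CD_\mu$. For $\eta$ and
$\de$ small we get
\begin{equation}\label{v.N}
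 \frac{d}{dt}\sum_{|\ga|\leq N}\|\mu^{1/2}\pa^\ga v\|^2+\la\CD_\mu
 \leq C\|v\|^2+C\CH .
\end{equation}
Let $\CW=\sum_{|\ga|\leq N}\|\mu^{1/2}\pa^\ga v\|^2+A\|v\|^2$ with $A$
a large constant, so that $\CW\leq C\CD_\mu$. Adding $A$ times
\eqref{v.0} to \eqref{v.N} and using once more that $\de$ is small, we
find $\frac{d}{dt}\CW+\la\CW\leq C\CH$. Since
$\CW(0)\leq C\|u_0\|_{H^N_w}^2$, the lemma follows from Gronwall's
inequality, monotone convergence as $R\to\infty$, and \eqref{D.equiv}.
\end{proof}

\subsection{Time averaging}

\begin{proof}[Proof of \eqref{main.D}]
Set $Y(t)=\sup_{s\leq t}(1+s)^{\si+1}\CD(s)$. This is finite by Lemma
\ref{lem.W}, as $\CH\leq C\de^2$. Let $t\geq1$. Average Lemma
\ref{lem.H} over $s\in[t/2,t]$ and use $\CH\leq C\CD$:
\begin{equation*}
 \CH(t)\leq C\Big(\frac1t+\sup_{[t/2,t]}(\CE\CD)^{1/2}\Big)
 \int_{t/2}^t\CD(s)\,ds .
\end{equation*}
By \eqref{EI} and \eqref{main.E}, the integral is at most
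$C\de^2t^{-\si}$ and the supremum is at most
$C\de Y(t)^{1/2}t^{-\si-1/2}$. Since $\si\geq\frac12$,
\begin{equation*}
 \CH(t)\leq C\de^2\big(1+\de Y(t)^{1/2}\big)(1+t)^{-\si-1}.
\end{equation*}
This holds for $t\leq1$ as well, because $\CH\leq C\de^2$. Inserting it
in Lemma \ref{lem.W} gives
\begin{equation*}
 Y(t)\leq C\|u_0\|_{H^N_w}^2+C\de^2+C\de^3Y(t)^{1/2}.
\end{equation*}
By Young's inequality, $Y(t)\leq C(\|u_0\|_{H^N_w}^2+\de^2)$. This is
\eqref{main.D}, and Proposition \ref{prop.main} is proved.
\end{proof}

\section{Appendix}

The following is the theorem of Duan and Yang \cite{DY} for a constant
background. It is recalled in \cite[Proposition 5.1]{DS} as a
differential inequality for functionals equivalent to $\CE$ and $\CD$.
We need only the integrated form.

\begin{proposition}[existence and energy inequality]\label{prop.exi}
Let $N\geq4$. If $f_0=\FM+\sqrt{\FM}u_0\geq0$ and $\CE(0)$ is
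sufficiently small, then \eqref{VPB1}--\eqref{VPB2} has a unique global
solution $f=\FM+\sqrt{\FM}u\geq0$, and
\begin{equation*}
 \CE(t)+\int_s^t\CD(\tau)\,d\tau\leq C\CE(s),\qquad0\leq s\leq t .
\end{equation*}
\end{proposition}

The last lemma is standard for untruncated weights; see \cite{Guo,UY}.
We include its proof for completeness.

\begin{lemma}[collision estimates]
Let $|\be|\leq N$, $\mu=\min\{w,R\}$ with $R\geq1$, and $\eta>0$. Then,
uniformly in $R$,
\begin{multline}\label{est.Ga}
 |(\mu/w)^{1/2}\pa_\xi^\be\Ga(g,h)|_2\leq C\sum_{\be_1+\be_2\leq\be}
 \Big(|(\mu w)^{1/2}\pa_\xi^{\be_1}g|_2\,|\pa_\xi^{\be_2}h|_2\\
 +|\pa_\xi^{\be_1}g|_2\,|(\mu w)^{1/2}\pa_\xi^{\be_2}h|_2\Big),
\end{multline}
and
\begin{equation}\label{est.K}
 |\pa_\xi^\be Kh|_2\leq\eta\|h\|_{H^{|\be|}_\xi}+C_\eta|h|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $B=|(\xi-\xi_*)\cdot\om|$ and
\begin{equation*}
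 \Ga_\psi(g,h)=\int B\,\psi(\xi_*)
 \{g(\xi')h(\xi_*')-g(\xi)h(\xi_*)\}\,d\om\,d\xi_*,
\end{equation*}
so that $\Ga=\Ga_{\sqrt{\FM}}$. For fixed $z=\xi_*-\xi$ and $\om$, the
factor $B$ is constant and all four velocities are translates of $\xi$.
Hence $\pa_\xi^\be\Ga(g,h)$ is a linear combination of terms
$\Ga_\psi(\pa_\xi^{\be_1}g,\pa_\xi^{\be_2}h)$ with $\psi$ a derivative
of $\sqrt{\FM}$. Both $B|\psi(\xi_*)|$ and its integral in
$(\om,\xi_*)$ are at most $Cw(\xi)$. By the Cauchy-Schwarz inequality,
\begin{equation*}
 \frac\mu w\,|\Ga_\psi(g,h)|^2\leq C\mu w\int
 \big(|g(\xi')h(\xi_*')|^2+|g(\xi)h(\xi_*)|^2\big)\,d\om\,d\xi_* .
\end{equation*}
From $|\xi|^2\leq|\xi'|^2+|\xi_*'|^2$ we get
$(\mu w)(\xi)\leq2(\mu w)(\xi')+2(\mu w)(\xi_*')$. Integrating in $\xi$
and using $d\xi\,d\xi_*=d\xi'\,d\xi_*'$ proves \eqref{est.Ga}.

For hard spheres the kernel of $K$ is explicit \cite{CIP}:
$Kh(\xi)=\int\mathsf k(\xi,z)h(\xi+z)\,dz$, where
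\begin{equation*}
 \mathsf k(\xi,z)=e^{-|z|^2/8}\Big\{c_1|z|^{-1}
 e^{-(2\xi\cdot z/|z|+|z|)^2/8}-c_2|z|e^{-|2\xi+z|^2/8}\Big\}.
\end{equation*}
Each $\xi$-derivative of $\mathsf k$ is bounded by a fixed integrable
function of $z$. So $[\pa_\xi^\be,K]$ is bounded from
$H^{|\be|-1}_\xi$ to $L^2_\xi$. Compactness of $K$ gives
$|Kg|_2\leq\eta|g|_2+C_\eta\|g\|_{H^{-1}_\xi}$. Taking
$g=\pa_\xi^\be h$ and interpolating $H^{|\be|-1}_\xi$ between
$H^{|\be|}_\xi$ and $L^2_\xi$ proves \eqref{est.K} for $\be\neq0$. For
$\be=0$ it is the boundedness of $K$.
\end{proof}

\end{document}
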